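# A short proof of uniform $L^2$ stability for a degenerate viscous shock attached to a rarefaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kwon and Shim proved that, for fluxes close to $u^3$, a degenerate viscous shock attached to a weak rarefaction is uniformly $L^2$ stable, up to a shift, under arbitrarily large perturbations. We give a short proof of a stronger statement. Truncation and $L^1$ contraction reduce the problem to perturbations that are small in $L^\infty$. The maximum principle keeps them small. They are then controlled by one energy estimate with the weight $1/(1+KU')$, where $U$ is the shock profile and $K$ is large. The flux need not be close to a cubic, and the error term in the rarefaction strength $\delta$ improves from $\delta^{8/33}$ to $\delta\log^2\delta$.

## 1. Introduction

We consider
$$u_t+f(u)_x=u_{xx},\qquad u(0,\cdot)=u_0,\qquad f\in C^3(\mathbb R).\tag{1}$$
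We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$. Integrals without limits are over $x\in\mathbb R$.

### 1.1. The known theorem

Fix $u_m>0$ and put
$$\sigma=f'(u_m),\qquad q(u)=f(u)-u^3,\qquad \varepsilon_f=\sup_{u}\frac{|q''(u)|}{u_m+|u|}+\|q'''\|_\infty .$$
A degenerate shock joins a state $u_-<u_m$ to $u_m$, where
$$f(u_m)-f(u_-)=\sigma(u_m-u_-).\tag{2}$$
Its profile $u^S$ solves $-\sigma (u^S)'+f(u^S)'=(u^S)''$, with $u^S(-\infty)=u_-$, $u^S(+\infty)=u_m$ and $u^S(0)=(u_-+u_m)/2$.

Let $\bar u^r(x/t)$ be the centered rarefaction from $u_m$ to $u_+=u_m+\delta$. Let $w^R$ solve $w_t+ww_x=0$ with datum $\sigma+\frac12(f'(u_+)-\sigma)(1+\tanh x)$, and set
$$\widetilde u_0(x)=u^S(x)+(f')^{-1}\big(w^R(1,x+\sigma)\big)-u_m ,$$
where $f'$ is inverted on $[u_m,u_+]$. A global *strong solution* is a solution such that, for every $T>0$,
$$u-\widetilde u_0\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad u_t\in L^2(0,T;L^2).\tag{3}$$

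**Theorem A** (Kang–Kwon–Shim [KKS, Theorem 1.1]). *There are $\varepsilon_0,\delta_0,C>0$, depending only on $u_m$, such that the following holds if $\varepsilon_f\le\varepsilon_0$ and $0<\delta/u_m\le\delta_0$.*

*There is a unique $u_-\in(-5u_m/2,-3u_m/2)$ satisfying (2), there is a unique profile $u^S\in C^2$, and $f'$ is strictly increasing on $[u_m,u_+]$. If $u_0-\widetilde u_0\in H^1$, then (1) has a unique global strong solution, and there is $X\in C^1([0,\infty))$ with $X(0)=0$ and*
$$\sup_{t>0}\big\|u(t)-u^S(\cdot-\sigma t+X(t))-\bar u^r(\cdot/t)+u_m\big\|_2^2+\int_0^\infty\dot X^2dt\le C\Big(\|u_0-\widetilde u_0\|_2^2+(\delta/u_m)^{8/33}\Big).$$

Earlier, Huang, Wang and Zhang [HWZ] proved asymptotic stability of this wave for $f=u^3$ and small $H^1$ perturbations. A small-perturbation result for more general fluxes is also reported in [KKS].

For a single viscous shock with convex flux, $L^2$-type contraction up to a shift is known for fluxes near Burgers' [KV], for weak shocks [K], and for small perturbations of large shocks when $f=u^p$, $2\le p\le4$ [VWZ]. Blochas and Cheng showed that weighted contraction can fail for large shocks; see the account in [VWZ].

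The only proof of Theorem A that we know of is the one in [KKS]. It runs a weighted energy estimate on the large perturbation itself. This requires an exact nonlinear decomposition for the cubic flux and a new degenerate Hardy–Poincaré inequality with tight numerical constants. It also requires perturbation arguments in the weight, the profile and the flux, and interaction estimates from [HWZ]. We use none of these.

### 1.2. What is new

Replacing $u$ by $u(t,x+\sigma t)-u_m$, and the flux by $s\mapsto f(u_m+s)-f(u_m)-\sigma s$, makes the shock stationary with end states $-\ell$ and $0$. We use this normalization until Section 7. Our only assumption is that, for some $\Lambda\ge1$,
$$\begin{gathered}\Lambda^{-1}\le \ell\le\Lambda,\qquad f(-\ell)=f(0)=f'(0)=0,\\ f(u)\ge\Lambda^{-1}(u+\ell)u^2\ \text{ on }[-\ell,0],\qquad |f''|,|f'''|\le\Lambda\ \text{ on }[-\ell-1,1].\end{gathered}\tag{H}$$
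Given the three equalities, such a $\Lambda$ exists whenever $f>0$ on $(-\ell,0)$, $f'(-\ell)>0$ and $f''(0)>0$. The flux may have any number of inflection points and any growth at infinity.

Put
$$\mu=\Lambda^{-2},\qquad \theta=\frac1{32\Lambda^4}.$$
By (H), $f''(0)\ge2\mu$, and hence $f''\ge\mu$ on $[-\theta,\theta]$.

The shock profile $U$ is the solution of $U'=f(U)$, $U(0)=-\ell/2$. It increases from $-\ell$ to $0$. For $0<\delta\le\theta$, let $\lambda=f'(\delta)$, so that $\lambda\le\Lambda\delta<1$. The rarefaction is $r(x/t)$, where
$$r=0\ \text{ on }(-\infty,0],\qquad r=(f'|_{[0,\delta]})^{-1}\ \text{ on }[0,\lambda],\qquad r=\delta\ \text{ on }[\lambda,\infty).$$
At $t=0$ we read $r(x/t)$ as $\delta\mathbf 1_{x>0}$, and we set $W=U+\delta\mathbf 1_{x>0}$.

Call $u_0$ *admissible* if $u_0-W\in L^2$ and $u_0'\in L^2$. Such a function is continuous, with limits $-\ell$ at $-\infty$ and $\delta$ at $+\infty$. Strong solutions are defined by (3), with $\widetilde u_0$ replaced by any admissible $\bar u$ with $\bar u''\in L^2$. The choice of $\bar u$ does not matter.

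**Theorem B.** *Assume (H). There are $\delta_*\in(0,\theta]$ and $C>0$, depending only on $\Lambda$, such that the following holds. If $0<\delta\le\delta_*$ and $u_0$ is admissible, then (1) has a unique global strong solution, and there is $X\in C^1([0,\infty))$ with $X(0)=0$ and*
$$\sup_{t>0}\big\|u(t)-U(\cdot-X(t))-r(\cdot/t)\big\|_2^2+\int_0^\infty\dot X^2dt\le C\big(\|u_0-W\|_2^2+\delta\log^2\delta\big).\tag{4}$$

Theorem A follows, with $\varepsilon_0=1/4$ (Section 7). The proof of Theorem B rests on three observations.

1. The part of the perturbation above a fixed height has $L^1$ norm bounded by a multiple of the *square* of the perturbation's $L^2$ norm. By $L^1$ contraction, discarding it costs no more than (4) allows.
2. The quantity $u_x-f(u)$ obeys a maximum principle. A solution that starts uniformly close to $U$ therefore keeps nearly solving the profile equation, and stays uniformly close to a translate of $U$.
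3. In the variable $\psi=\phi/(1+KU')$, where $\phi$ is the perturbation, the linearized weighted energy identity has the dissipation of the unweighted one plus $K\int U'\psi_x^2$. Since $K$ is free, a Poincaré inequality with any constant suffices.

We do not recover the exact weighted contraction for large perturbations of a single shock, which is noted in [KKS, Remark 1.2] and is not part of Theorem A.

**Borrowed ideas.** Weighted energies with a shift driven by an ODE come from the work of Kang and Vasseur; see [KV, K]. Shifting both waves together and treating the degenerate tail separately come from [HWZ]. The weighted perturbation is used as the unknown in [HWZ, VWZ]. The $4/3$-power estimate of the residual and the final removal of the shift from the rarefaction follow [KKS]. Passing to better data by $L^1$ contraction is familiar from the $L^1$ theory [FS, S], and the maximum principle for $u_x-f(u)$ is classical.

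## 2. Preliminaries

Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $\Lambda$. We use two textbook facts.

**(F1)** (See [S, LSU].) For bounded continuous data, (1) has a unique bounded solution. It is global and satisfies $\inf u_0\le u\le\sup u_0$. For $t>0$ it is classical, with $u_{xt}$ and $u_{xxx}$ continuous. Any two such solutions satisfy
$$\int(u(t)-v(t))_+\le\int(u_0-v_0)_+ .$$

**(F2)** (Maximum principle and interior gradient estimate; see [LSU].) Let $w$ be bounded and continuous on $[0,T]\times\mathbb R$. Suppose that for $t>0$ it is a classical solution of $w_t+b_1w_x+b_0w=w_{xx}$, with $|b_0|,|b_1|\le\beta$. Then
$$\|w(t)\|_\infty\le e^{t\sup|b_0|}\|w(0)\|_\infty,\qquad \|w_x(t)\|_\infty\le C_\beta\|w(t-1)\|_\infty\quad(t\ge1).$$

**Strong solutions.** For admissible data, $w=u-\bar u$ must solve
$$w_t-w_{xx}=N(w):=\bar u''-f'(\bar u+w)(\bar u'+w_x).$$
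The map $N:H^1\to L^2$ is Lipschitz on bounded sets, so Duhamel's formula gives a unique local solution in $C([0,T];H^1)$. The corresponding $u$ is bounded, so it is the solution in (F1). Hence $\|N(w)\|_2\le C'(1+\|w\|_{H^1})$, with $C'$ depending on the data and the flux but not on time. The $H^1$ energy estimate for the heat equation and Gronwall's lemma now give global existence and the regularity (3).

**The profile.** By (H), $U'\ge cU^2$ for $x\ge0$ and $U'\ge c(U+\ell)$ for $x\le0$. Thus
$$|U(x)|\le\frac C{1+x}\quad(x\ge0),\qquad U(x)+\ell\le Ce^{cx}\quad(x\le0).\tag{5}$$
Since $U''=f'(U)U'$ and $U'(0)\ge c$, we also have
$$0<U'\le C,\qquad |U''|\le CU',\qquad U'\ge c\ \text{ on }[-2,2].\tag{6}$$

## 3. Reduction to uniformly small perturbations

**Lemma 1.** *Let $\varepsilon\ge2\delta$ and let $u_0$ be admissible. There is an admissible $v_0$ with $\|v_0-U\|_\infty\le\varepsilon$ and $|v_0-W|\le|u_0-W|$ such that the corresponding solutions satisfy*
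$$\|u(t)-v(t)\|_2^2\le(3+\ell/\varepsilon)\,\|u_0-W\|_2^2\qquad(t\ge0).$$

*Proof.* Let $\Pi(s)=\max(-\varepsilon,\min(s,\varepsilon))$ and $v_0=U+\Pi(u_0-U)$. The map $\Pi$ is $1$-Lipschitz and fixes the values of $W-U$. So $|v_0-W|\le|u_0-W|$, and $v_0$ is admissible. Moreover,
$$|u_0-v_0|\le\Big(|u_0-W|-\frac\varepsilon2\Big)_+\le\frac{|u_0-W|^2}{2\varepsilon}.$$
By (F1),
$$\|u(t)-v(t)\|_1\le\frac1{2\varepsilon}\|u_0-W\|_2^2 .$$

The interval $I=[-\ell-\varepsilon,\varepsilon]$ contains all values of $v$ and of $W$. Let $\rho(u)=\operatorname{dist}(u,I)$. Then
$$\rho(u)^2=2\int_\varepsilon^\infty(u-k)_+\,dk+2\int_{-\infty}^{-\ell-\varepsilon}(k-u)_+\,dk .$$
Applying (F1) to $u$ and the constant solutions $k$ gives
$$\int\rho(u(t))^2\le\int\rho(u_0)^2\le\|u_0-W\|_2^2.$$

Finally, $|u-v|\le\rho(u)+|I|$. Multiplying by $|u-v|$ and using Young's inequality gives $|u-v|^2\le\rho(u)^2+2|I|\,|u-v|$. Integrate in $x$ and use $|I|=\ell+2\varepsilon$. ∎

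## 4. Uniformly small perturbations stay small

**Lemma 2.** *For each $\eta\in(0,\theta]$ there is $\varepsilon\in(0,\eta]$, depending only on $\eta$ and $\Lambda$, with the following property. If $v_0$ is admissible and $\|v_0-U\|_\infty\le\varepsilon$, then there is a Lipschitz function $h$ such that the solution $v$ satisfies*
$$h(0)=0,\qquad|\dot h|\le\eta,\qquad\|v(t,\cdot+h(t))-U\|_\infty\le2\eta\quad(t\ge0).$$

*Proof.* Throughout, $\varepsilon$ is small in terms of $\eta$ and $\Lambda$. By (F1), $-\ell-\varepsilon\le v\le\varepsilon$. The difference $w=v-U$ solves
$$w_t+f'(v)w_x+b_0w=w_{xx},\qquad b_0=U'\int_0^1f''(U+sw)\,ds .$$
By (F2), $\|w(t)\|_\infty\le C\varepsilon$ for $t\le2$, and $\|w_x(1)\|_\infty\le C\varepsilon$.

Let
$$z=v_x-f(v)=w_x-\big(f(v)-f(U)\big).$$
Then $\|z(1)\|_\infty\le C\varepsilon$, and $z$ is bounded for $t\ge1$ by (F2) applied to $v$. Since $v_t=z_x$, we have $z_t+f'(v)z_x=z_{xx}$. Applying (F2) to $z$ gives
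$$|v_x-f(v)|+|v_t|\le C\varepsilon\qquad(t\ge2).\tag{7}$$

Fix $t\ge2$. On $[-\ell+\eta,-\eta]$ we have $f\ge c\eta^2$. By (7), $v_x>0$ wherever $v$ lies in this interval. Since $v(t,\cdot)$ goes from $-\ell$ to $\delta$, it takes each value in the interval exactly once, crossing it upward. Define $h(t)$ by $v(t,h(t))=-\ell/2$. At this point $v_x\ge c$, so the implicit function theorem and (7) give $|\dot h|=|v_t|/v_x\le C\varepsilon$.

By (5), choose $L=L(\eta,\Lambda)$ with $U(-L)\le-\ell+\eta/2$ and $U(L)\ge-\eta/2$. Comparing (7) with $U'=f(U)$ by Gronwall's lemma in $x$, we get
$$|v(t,x+h(t))-U(x)|\le C\varepsilon e^{CL}\le\eta/2\qquad(|x|\le L).$$
By the crossing property, both functions lie in $[-\eta,\varepsilon]$ for $x\ge L$, and both lie in $[-\ell-\varepsilon,-\ell+\eta]$ for $x\le-L$. This proves the claim for $t\ge2$.

Finally, $|U(h(2))-U(0)|=|w(2,h(2))|\le C\varepsilon$, so $|h(2)|\le C\varepsilon$ by (6). Set $h(t)=th(2)/2$ on $[0,2]$. There both $|\dot h|$ and $\|v(t,\cdot+h(t))-U\|_\infty$ are at most $C\varepsilon\le\eta$. ∎

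## 5. The reference wave and coercivity

Define $x_0$ by $U(x_0)=-\theta$. By (5), $0<x_0\le C$. We use the exact fan, translated in space and time:
$$\tau=\delta^{-2},\qquad R(t,x)=r\Big(\frac{x-x_0}{t+\tau}\Big),\qquad V=U+R .$$
On $(0,\lambda)$ we have $r'=1/f''(r)\le C$ and $|r''|\le C$. So $r'$ has total variation at most $C$ on $\mathbb R$. Writing $\|\cdot\|_{\mathcal M}$ for the total variation norm of a measure, we obtain
$$0\le R_x\le\frac C{t+\tau},\qquad\int R_x=\delta,\qquad\|R_{xx}\|_{\mathcal M}\le\frac C{t+\tau}.\tag{8}$$

The monotone functions $R(t,\cdot)$ and $r(\cdot/t)$ cross each level $k\in(0,\delta)$ at points a distance $x_0+\tau f'(k)$ apart. Their $L^1$ distance is thus at most $\delta(x_0+\tau\lambda)$, and their $L^\infty$ distance is at most $\delta$. Hence
$$\|R(t)-r(\cdot/t)\|_2^2\le\delta^2(x_0+\tau\lambda)\le C\delta\qquad(t\ge0).\tag{9}$$

Since $R_t+f'(R)R_x=0$ almost everywhere, the residual of $V$ is the measure
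$$F:=V_t+f(V)_x-V_{xx}=\big(f'(V)-f'(U)\big)U'+\big(f'(V)-f'(R)\big)R_x-R_{xx}.$$
The first two terms are bounded in absolute value by $\Lambda RU'$ and $\Lambda|U|R_x$. Integration by parts gives $\int RU'=\int|U|R_x$. Also, $R_x$ is supported in $[x_0,x_0+t+\tau]$. So (5) and (8) yield
$$\|F(t)\|_{\mathcal M}\le C\,\frac{\log(t+\tau)}{t+\tau},$$
and therefore
$$\Big(\int_0^\infty\|F\|_{\mathcal M}^{4/3}dt\Big)^{3/2}\le C\tau^{-1/2}\log^2\tau\le C\delta\log^2\delta.\tag{10}$$

**Lemma 3.** *Let $K=4\Lambda^3\theta^{-4}$. For every $t\ge0$ and $\psi\in H^1(\mathbb R)$,*
$$K\int U'\psi_x^2+\frac12\int f''(U)V_x\psi^2+4\Lambda^2\Big(\int V_x\psi\Big)^2\ge\frac\mu4\int V_x\psi^2 .$$

*Proof.* Put
$$A=\int_{-\infty}^{x_0}V_x\psi^2,\qquad B=\int_{x_0}^\infty V_x\psi^2,\qquad M=\int V_x\psi .$$
For $x<x_0$ we have $V_x=U'$, and (H) gives $U+\ell\le\Lambda\theta^{-2}U'$. With $\chi=\psi-\psi(x_0)$, integration by parts gives
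$$\int_{-\infty}^{x_0}U'\chi^2=-2\int_{-\infty}^{x_0}(U+\ell)\chi\psi_x\le2\Lambda\theta^{-2}\int_{-\infty}^{x_0}U'|\chi\psi_x| .$$
By Cauchy–Schwarz, $\int_{-\infty}^{x_0}U'\chi^2\le\frac K\Lambda\int U'\psi_x^2$.

The measure $V_x\,dx$ has mass $\ell-\theta\ge1/(2\Lambda)$ to the left of $x_0$, and mass $\theta+\delta\le2\theta$ to the right. Since the mean minimizes the quadratic deviation,
$$A\le\int_{-\infty}^{x_0}U'\chi^2+\frac1{\ell-\theta}\Big(M-\int_{x_0}^\infty V_x\psi\Big)^2\le\frac K\Lambda\int U'\psi_x^2+4\Lambda M^2+8\Lambda\theta B .$$
As $8\Lambda^2\theta=\mu/4$, this says
$$K\int U'\psi_x^2+4\Lambda^2M^2\ge\Lambda A-\frac\mu4B .$$
On the other hand, $f''(U)\ge\mu$ for $x\ge x_0$, so
$$\frac12\int f''(U)V_x\psi^2\ge-\frac\Lambda2A+\frac\mu2B .$$
Add the last two inequalities and use $\Lambda/2\ge\mu/4$. ∎

## 6. Proof of Theorem B

The number $\eta\in(0,\theta]$ will be fixed in Steps 1 and 2, depending only on $\Lambda$. The constants in those steps do not depend on $\eta$.

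Take $\varepsilon$ from Lemma 2 and set $\delta_*=\varepsilon/2$, so that $\delta\le\eta$. Let $v$ be the solution given by Lemma 1, and let $h$ be given by Lemma 2. With $K$ from Lemma 3 and $\kappa=4\Lambda^2+1$, define
$$\phi(t,x)=v(t,x+X(t))-V(t,x),\qquad\psi=\frac{\phi}{1+KU'},\qquad M=\int V_x\psi,$$
where the shift solves
$$\dot X=-\kappa M,\qquad X(0)=0 .$$
As a function of $(t,X)$, $M$ is bounded and continuous. It is Lipschitz in $X$ with constant $\|V_x(t)\|_2\|v_x(t)\|_2$, which is locally bounded in $t$. So there is a unique solution $X\in C^1([0,\infty))$.

**Step 1: $\phi$ is uniformly small.** Let $d=X-h$. By Lemma 2 and $0\le R\le\eta$,
$$\phi(t,x)=U(x+d(t))-U(x)+O(\eta).$$
Since $\int R_x\le\eta$ and $|\dot h|\le\eta$, it follows that, almost everywhere,
$$\dot d=-\kappa G(d)+O(\eta),\qquad G(d):=\int\frac{U'}{1+KU'}\big(U(\cdot+d)-U\big).$$
We have $G(0)=0$, and $G'\ge c$ on $[-1,1]$ by (6). So the derivative of $|d|$ is at most $-c|d|+C\eta$ as long as $|d|\le1$. Since $d(0)=0$, for small $\eta$ we get $|d|\le C\eta<1$ for all time. Consequently
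$$\|\phi(t)\|_\infty+|\dot X(t)|\le C\eta\qquad(t\ge0).\tag{11}$$

**Step 2: the energy inequality.** The perturbation solves
$$\phi_t=\big(\phi_x-f(V+\phi)+f(V)\big)_x+\dot X(V_x+\phi_x)-F.$$
Locally in time, $\phi\in L^\infty_tH^1_x$ and $\phi_t\in L^2_tL^2_x$. Thus
$$E:=\frac12\int\frac{\phi^2}{1+KU'}$$
is locally absolutely continuous, with $\dot E=\int\psi\phi_t$. Finite measures belong to $H^{-1}$, so we may test the equation with $\psi$. Using $\int\psi\phi_x=\frac K2\int U''\psi^2$, we get
$$\dot E+\int\psi_x\big(\phi_x-f(V+\phi)+f(V)\big)+\kappa M^2=\frac K2\dot X\int U''\psi^2-\langle F,\psi\rangle.\tag{12}$$

By (11), the values $V$, $V+\psi$ and $V+\phi$ lie within $C\eta$ of $U$. They also lie in $[-\ell-1,1]$. Since $\phi=\psi+KU'\psi$ and $U''=f'(U)U'$,
$$\begin{aligned}\phi_x&=(1+KU')\psi_x+Kf'(U)U'\psi,\\ f(V+\phi)&=f(V+\psi)+Kf'(U)U'\psi+O(\eta U'|\psi|).\end{aligned}$$
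The two terms $Kf'(U)U'\psi$ cancel in (12). This is the reason for our choice of weight.

Next, the $x$-derivative of $\int_0^\psi\big(f(V+s)-f(V)\big)ds$ has integral zero. Hence
$$\begin{aligned}-\int\psi_x\big(f(V+\psi)-f(V)\big)&=\int V_x\big(f(V+\psi)-f(V)-f'(V)\psi\big)\\&=\frac12\int\big(f''(U)+O(\eta)\big)V_x\psi^2 .\end{aligned}$$
Insert these identities in (12), and use (6), (11) and $U'\le V_x$. The result is
$$\dot E+\int(1+KU')\psi_x^2+\frac12\int f''(U)V_x\psi^2+\kappa M^2\le C\eta\int\big(\psi_x^2+V_x\psi^2\big)+\|F\|_{\mathcal M}\|\psi\|_\infty .$$
Now fix $\eta$ small enough for Step 1 and so that $C\eta\le\mu/4$ here. As $\mu\le1$, Lemma 3 gives
$$\dot E+\frac34\|\psi_x\|_2^2+M^2\le\|F\|_{\mathcal M}\|\psi\|_\infty .\tag{13}$$

**Step 3: integration in time.** We have $\|\psi\|_\infty^2\le\|\psi\|_2\|\psi_x\|_2\le\sqrt{2E}\,\|\psi_x\|_2$. So (13) and Young's inequality give
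$$\dot E+M^2\le C\|F\|_{\mathcal M}^{4/3}E^{1/3}.$$
For any $T>0$, the finite number $S=\sup_{t\le T}\big(E(t)+\int_0^tM^2\,ds\big)$ therefore satisfies
$$S\le E(0)+CS^{1/3}\int_0^\infty\|F\|_{\mathcal M}^{4/3}dt .$$
By Young's inequality and (10), $S\le2E(0)+C\delta\log^2\delta$. By Lemma 1 and (9) at $t=0$, we have $E(0)\le\|u_0-W\|_2^2+C\delta$. Since $\|\phi\|_2^2\le CE$ and $\dot X=-\kappa M$, we conclude that
$$\sup_{t\ge0}\|\phi(t)\|_2^2+\int_0^\infty\dot X^2dt\le C\big(\|u_0-W\|_2^2+\delta\log^2\delta\big).\tag{14}$$

**Step 4: conclusion.** Write
$$\begin{aligned}u(t,x)-U(x-X)-r(x/t)={}&(u-v)(t,x)+\phi(t,x-X)+\big[R(t,x)-r(x/t)\big]\\&+\big[R(t,x-X)-R(t,x)\big].\end{aligned}$$
The first three terms are bounded in $L^2$ by Lemma 1, (14) and (9), respectively. Here $\varepsilon$ depends only on $\Lambda$. By (8) and Cauchy–Schwarz, the squared norm of the last term is at most
$$X(t)^2\|R_x(t)\|_2^2\le\frac{Ct}{t+\tau}\int_0^t\dot X^2ds\le C\int_0^\infty\dot X^2ds ,$$
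which is again controlled by (14). This proves (4). ∎

## 7. Proof of Theorem A

Return to the notation of Section 1.1, and let $\varepsilon_f\le1/4$.

**The flux.** The normalized flux is
$$g(s)=f(u_m+s)-f(u_m)-\sigma s=s^2m(s),\qquad m(s)=\int_0^1(1-y)f''(u_m+ys)\,dy .$$
The definition of $\varepsilon_f$ gives $|m(0)-3u_m|\le u_m/4$ and $|m'-1|\le1/24$ on $\mathbb R$. So $m$ has exactly one zero $-\ell$, and
$$\frac52<\frac{11/4}{25/24}\le\frac\ell{u_m}\le\frac{13/4}{23/24}<\frac72 .$$
Hence $u_-=u_m-\ell$ is the unique state below $u_m$ satisfying (2), and it lies in $(-5u_m/2,-3u_m/2)$.

Moreover, $g(s)\ge\frac12(s+\ell)s^2$ on $[-\ell,0]$, while $|g'''|\le7$ and $|g''(s)|\le7(u_m+|s|)$ on $\mathbb R$. Thus $g$ satisfies (H) with $\Lambda$ depending only on $u_m$. Take $\delta_0=\delta_*/u_m$. Then $f''\ge\mu$ on $[u_m,u_+]$.

**The waves.** The profile equation says that $(u^S)'-g(u^S-u_m)$ is constant, and the limits at infinity force the constant to vanish. So $u^S=u_m+U$ is the unique profile. Also, $\bar u^r(x/t)=u_m+r(x/t-\sigma)$.

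**The data.** Solving for $w^R$ by characteristics gives $\widetilde u_0=u_m+U+R_0$, where
$$R_0\big(y+p(y)\big)=r(p(y)),\qquad p(y)=\frac\lambda2(1+\tanh y).$$
Here $0<p<\lambda\le\min(1,\Lambda\delta)$, $p'>0$, and $r$ has bounded first and second derivatives on $(0,\lambda)$. Therefore $R_0'$ and $R_0''$ decay exponentially, and
$$|R_0(x)-\delta\mathbf 1_{x>0}|\le C\delta e^{-2|x|}.$$
So $\bar u=\widetilde u_0-u_m$ is admissible, with $\bar u'\in H^1$. In particular, the class (3) is unchanged by passing to the moving frame. If $u_0-\widetilde u_0\in H^1$, then $u_0-u_m$ is admissible and
$$\|u_0-u_m-W\|_2^2\le2\|u_0-\widetilde u_0\|_2^2+C\delta^2 .$$

Apply Theorem B with flux $g$ to $u(t,x+\sigma t)-u_m$, and replace $X$ by $-X$. Since $\delta^2+\delta\log^2\delta\le C(\delta/u_m)^{8/33}$, Theorem A follows. ∎

## 8. Inviscid limits

The inviscid-limit theorem of [KKS] follows by their scaling argument, now for every flux satisfying (H). We use the normalization of Section 1.2, with $0<\delta\le\delta_*$.

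Let $\bar u_0=-\ell\mathbf 1_{x<0}+\delta\mathbf 1_{x>0}$ and suppose $u_0-\bar u_0\in L^2$. Take data $u_0^\nu$ with $(u_0^\nu)'\in L^2$ and $\|u_0^\nu-u_0\|_2\to0$ as $\nu\to0$, for instance mollifications of $u_0$. Let $u^\nu$ solve $u_t+f(u)_x=\nu u_{xx}$ with these data.

By (5), $\|U(\cdot/\nu)+\ell\mathbf 1_{x<0}\|_2^2\le C\nu$. So Theorem B, applied to $u^\nu(\nu t,\nu x)$, gives shifts $X^\nu$ with $X^\nu(0)=0$ and
$$\sup_{t>0}\big\|u^\nu(t)+\ell\mathbf 1_{x<X^\nu(t)}-r(\cdot/t)\big\|_2^2+\int_0^\infty|\dot X^\nu|^2dt\le C\big(\|u_0^\nu-\bar u_0\|_2^2+\nu\big).$$
Thus $u^\nu$ has weak limit points in $L^2_{\rm loc}$. Let $u$ be any of them. Along a further subsequence, $X^\nu\to X$ locally uniformly and weakly in $H^1_{\rm loc}$. By weak lower semicontinuity,
$$\big\|u(t)+\ell\mathbf 1_{x<X(t)}-r(\cdot/t)\big\|_2^2+\int_0^\infty\dot X^2ds\le C\|u_0-\bar u_0\|_2^2\qquad\text{for a.e. }t>0.$$
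In particular, $|X(t)|\le C\sqrt t\,\|u_0-\bar u_0\|_2$. If $u_0=\bar u_0$, then $X=0$ and $u$ is the Riemann solution.
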